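\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\w}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vir}{\mathrm{Vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent {\bf Proof:}\quad }

\title{Square roots of idempotents and the classification of
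$\mathcal{W}(2,h)$-algebras without self-coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify, for all weights $h$ and all complex central charges, the simple
vertex operator superalgebras strongly generated by the conformal vector and one
primary vector of weight $h$ without self-coupling.
Apart from the classical algebras with $h\leq 3$, each belongs to one of four
known infinite series or is one of six algebras of irrational central charge.
This settles the classification problem for $\mathcal{W}(2,h)$-algebras whenever
$h$ is not an even integer.
It also extends to every top weight the description of the subalgebra generated
by a square root of an idempotent in an extended Griess algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Vertex operator algebras (VOAs) are tied to finite groups through their small
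subalgebras.
An idempotent of the Griess algebra generates a Virasoro subalgebra, the unitary
Virasoro subalgebras of central charge less than one define automorphisms
\cite{Mi1}, and the traces of these automorphisms can be read off from the
Matsuo-Norton formulae \cite{Ma}.
The recent proof of the uniqueness of the moonshine VOA \cite{DJJR} also proceeds
by finding such subalgebras.
For vertex operator superalgebras (SVOAs), Yamauchi \cite{Y} adjoined to the
Griess algebra the top level of the odd part, of weight $h$, and studied the
square roots $x$ of idempotents.
Suppose that the idempotent is half the conformal vector of the subalgebra
$\la x\ra$ generated by $x$.
Then $\la x\ra$ is a free fermion algebra for $h=1/2$ and an $N=1$ Virasoro
algebra for $h=3/2$, and the latter case describes the 2A-elements of the
Baby-monster.
For $h=5/2$ he added the hypothesis that all products $x_{(n)}x$, $n\geq 0$, lie
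in the Virasoro subalgebra, under which Zamolodchikov \cite{Za} had found
$c=-13/14$.
Higher weights were left open.

The question is in fact an old one.
An algebra strongly generated by the conformal vector and one primary vector of
weight $h$ is called a $\mathcal{W}(2,h)$-algebra, and the problem of listing them
goes back to \cite{Za}.
The Jacobi identities were solved by computer, one weight at a time, for
$h\leq 8$ in \cite{BFKNRV,KW} and for a few further weights in \cite{EHH}.
Several infinite series were recognized in the resulting tables; see \cite{BS}
for a survey.
The operator product of $x$ with itself involves all Virasoro descendants of the
vacuum of weight less than $2h$, so these computations grow rapidly with $h$.
To our knowledge it has not been shown that the series are complete.

Let us indicate how one can avoid computing this operator product.
Let $x$ be odd, with modes $x(m)$, and let $v$ be a highest weight vector of
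weight $\D$.
If the products $x_{(n)}x$ lie in the Virasoro subalgebra, then
\begin{equation}\label{eq:1.1}
  [x(-1/2),x(-1/2)]_+\,v=u(\D)\,L(-1)v
\end{equation}
for some polynomial $u$, whose exact form is complicated.
But $x(-1/2)$ commutes with its square.
If $L(-1)x(-1/2)v$ and $x(-3/2)v$ are independent, the coefficient of the latter
in this relation gives
\begin{equation}\label{eq:1.2}
  (h-3/2)\,u(\D)=0 ,
\end{equation}
and the $N=1$ algebra is singled out.
Zamolodchikov's algebra escapes because there $x$ has a vanishing Virasoro
descendant at level three.
In general, either $x$ has no vanishing descendant of low level, and then a few
Jacobi identities, the same for all $h$, are decisive; or it has one, and then
the fusion rules of the Virasoro algebra are available.

The purpose of this paper is to carry out both halves of this plan.
Put $c_{p,q}=1-6(p-q)^2/pq$.

\begin{thm}\label{thm:main}
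Let $V$ be a simple SVOA of central charge $c\in\C$ which is strongly generated
by the conformal vector $\w$ and a primary vector $x$ of weight $h>0$.
Suppose that $x_{(n)}x\in\la\w\ra$ for all $n\geq 0$.
Then $V$ is determined up to isomorphism by $(h,c)$, and one of the following
holds.
\\
(1)~$h=1/2$, $1$, $3/2$, $2$ or $3$.
\\
(2)~$(h,c)=(4,\,86\pm 60\sqrt{2})$, $(5,\,134\pm 60\sqrt{5})$ or
$(6,\,194\pm 112\sqrt{3})$.
\\
(3)~$c=c_{p,q}$ and $h=(p-2)(q-2)/4$ with coprime $p,q\geq 3$.
\\
(4)~$c=c_{12,q}$ and $h=(q-4)/2$ with $q\geq 5$ prime to $6$.
\\
(5)~$c=c_{1,q}$ and $h=2q-1$ with an integer $q\geq 2$.
\\
(6)~$c=1-8h$ and $h\in\frac{3}{2}\Z$.
\end{thm}

We assume neither unitarity, nor rationality, nor semisimplicity over the
Virasoro algebra.
The hypothesis on $x_{(n)}x$ is equivalent to the vanishing of the self-coupling
of $x$, and it is automatic unless $h$ is an even integer
(Corollary \ref{cor:5.1}).
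The even weights with non-zero self-coupling are not treated here.

All six cases are in the literature.
Case (1) consists of the Virasoro algebra tensored with a free fermion, a free
boson or a second Virasoro algebra, together with the $N=1$ algebra and the
$\mathcal{W}_3$-algebra.
The algebras in (2) appear in \cite{BFKNRV,KW}.
Those in (3) and (4) are the simple current extensions and the $E_6$-type
extensions of the minimal models \cite{BFKNRV,BS}, those in (5) are the singlet
algebras \cite{Ka,A}, and those in (6) are Flohr's algebras $\mathcal{W}(2,3k)$
\cite{F}.
Some of these constructions are given in the style of the physics literature,
and we make no new claim about existence.
What we prove is that there is nothing else.

This paper is organized as follows.
In Section 2 we describe the low weight subspaces of $V$ and prove the
uniqueness assertion.
In Section 3 we treat the non-degenerate weights, which lead to (2).
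Jacobi identities were evaluated on highest weight vectors in \cite{EFHHNV} in
order to find the modules of a given algebra; we use them in the opposite
direction, with the commutators as unknowns.
In Section 4 we treat the degenerate weights, which lead to (3)--(6).
There we rely on the results of \cite{CJORY,Mc,MY,MS} on Virasoro tensor
categories.
Section 5 contains applications, and Section 6 is an appendix recording the
coefficients used in Section 3.

\paragraph{Notation and Terminology.}
The ground field is $\C$.
An SVOA is always graded as $V=\bigoplus_{n\in\frac12\Z,\,n\geq 0}V_n$ with
$V_0=\C\vac$, and $V_n$ has parity $2n$.
We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and $L(n)=\w_{(n+1)}$.
A primary or singular vector is a non-zero homogeneous vector killed by all
$L(n)$, $n>0$.
The span of the $L(n)$, $n<0$, is denoted by $\vir_-$.
For a partition $I$ of length $\ell(I)$ we write $L(-I)$ for the corresponding
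ordered monomial.
We denote by $M(c,h)$ the Verma module, by $L(c,h)$ its simple quotient, and by
$V^c$ the universal Virasoro VOA.
We use the parametrization
\[
  c=13-6t-6t^{-1},\qquad
  h_{r,s}=\frac{r^2-1}{4}\,t-\frac{rs-1}{2}+\frac{s^2-1}{4}\,t^{-1},
\]
which is symmetric under $(t,r,s)\mapsto(t^{-1},s,r)$.
For $t=q/p$ we have $c=c_{p,q}$ and $4pq\,h_{r,s}=(qr-ps)^2-(p-q)^2$.
The structure of Verma modules is used as in \cite{IK}.
In particular $V^c$ is simple unless $c=c_{p,q}$ with coprime $p,q\geq 2$.
In that case its unique non-zero proper submodule is generated by a singular
vector $\chi$ of weight $N=(p-1)(q-1)$.
The zero-mode of $\chi$ kills a primary vector of weight $h$ if and only if $h$
is in the {\it Kac table} $\{h_{r,s}\mid 0<r<p,\ 0<s<q\}$ \cite{W}.

\section{Low weight subspaces}

Throughout Sections 2--4 we assume the following.

\begin{cond}\label{cond:1}
$V$ is a simple SVOA strongly generated by $\w$ and a primary vector $x$ of
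weight $h>0$, and $x_{(n)}x\in\la\w\ra$ for all $n\geq 0$.
\end{cond}

Since $L(1)V_1=0$, there is an invariant bilinear form on $V$ with
$(\vac|\vac)=1$, and it is non-degenerate as $V$ is simple
(cf.~\cite{Li} and \cite[Section 2]{Y}).
Let $V^+$ and $V^-$ be spanned by the monomials in the creation modes of $\w$
and $x$, applied to $\vac$, in which the number of modes of $x$ is even and odd,
respectively.

\begin{lem}\label{lem:2.1}
(1)~$V=V^+\oplus V^-$ is an orthogonal decomposition, and $(x|x)\neq 0$.
\\
(2)~For $n<2h$ the natural map $V^c_n\to V^+_n$ is bijective.
The lowest weight of a non-zero Virasoro submodule of $V^+$ is either $0$ or an
integer $\geq 2h$.
\\
(3)~Every singular vector of $M(c,h)$ of positive level less than $2h$ is in the
kernel of the map $M(c,h)\to V$ defined by $x$.
\\
(4)~$V$ is determined up to isomorphism by $(h,c)$.
\end{lem}

\pf
The commutation relations preserve the parity of the number of modes of $x$.
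Hence the modes of $\w$ preserve $V^\pm$ and those of $x$ interchange them.
As $V^-_0=0$, invariance gives $(V^+|V^-)=0$.
Thus the sum is direct and the form is non-degenerate on both summands.
Since $V^-_h=\C x$, we obtain (1).

We have $V^+_n=\la\w\ra_n$ for $n<2h$, and $V^-_n\subset U(\vir_-)x$ for $n<3h$.
A singular descendant of $\vac$ or $x$ in these ranges is orthogonal to $V$,
hence zero.
This gives (3) and the second assertion of (2).
If the first assertion of (2) failed, we would have $c=c_{p,q}$, $N<2h$ and
$\chi=0$ in $V$.
Then $h$ would be in the Kac table, whose largest element $(p-2)(q-2)/4$ is less
than $N/2$, a contradiction.

Normalize $(x|x)=1$.
The pairings of $x_{(n)}x$ with $\la\w\ra$ are determined by the Virasoro
relations, so for $n\geq 0$ this vector is determined by $(h,c)$.
Hence so are all commutation relations, and so is the Gram matrix of the
monomials.
This proves (4).
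\qed

\begin{df}
We say that $x$ is {\it degenerate} if $M(c,h)$ has a singular vector of level
$\ell$ with $1\leq\ell\leq 2h-2$.
\end{df}

In view of case (1) of Theorem \ref{thm:main}, we assume from now on that
$h\geq 5/2$ and $h\neq 3$.

\section{Non-degenerate weights}

In this section $x$ is not degenerate.
Then $M(c,h)\to V$ is injective up to level $2h-2$.

\subsection{The Jacobi identity on highest weight modules}

For $j\geq 0$ let $\Lambda_j\in V^c$ be the preimage of $x_{(j)}x$ given by
Lemma \ref{lem:2.1}.
For $m,n\in h+\Z$ define, on any $V^c$-module,
\[
  C_{m,n}=\sum_{j\geq 0}\binom{m+h-1}{j}(\Lambda_j)_{(m+n+2h-2-j)} .
\]
This operator lowers weights by $m+n$.
On $V$ it is the supercommutator of $x(m)=x_{(m+h-1)}$ and $x(n)$.
The relations expressing skew-symmetry and the action of $L(k)$, $k\geq 0$, on
the $x_{(j)}x$ have weight less than $2h$, so they hold in $V^c$.
Therefore $C_{m,n}=-(-1)^{2h}C_{n,m}$ and
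\begin{equation}\label{eq:cov}
  [L(k),C_{m,n}]=\big((h-1)k-m\big)C_{m+k,n}+\big((h-1)k-n\big)C_{m,n+k}
\end{equation}
on every $V^c$-module.

Let $\mathfrak{g}$ be the Lie superalgebra obtained by adjoining to the Virasoro
algebra elements $w(m)$, $m\in h+\Z$, of parity $2h$, which supercommute with
each other and satisfy $[L(k),w(m)]=((h-1)k-m)w(k+m)$.

\begin{lem}\label{lem:3.1}
On every restricted $\mathfrak{g}$-module of central charge $c$,
\[
  J(l,m,n):=[w(l),C_{m,n}]+[w(m),C_{n,l}]+[w(n),C_{l,m}]=0 .
\]
\end{lem}

\pf
Such a module is a module over the universal vertex superalgebra of
$\mathfrak{g}$, whose subspace of degree one in the generator $w$ is $M(c,h)$.
By the commutator formula, $J(l,m,n)$ is a linear combination of modes of the
vectors
\[
  w_{(j)}\Lambda_k-(-1)^{2h}w_{(k)}\Lambda_j
  -\sum_{i\geq 0}\binom{j}{i}(\Lambda_i)_{(j+k-i)}w,\qquad j,k\geq 0 .
\]
They lie in $M(c,h)$ at level $2h-2-j-k$.
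By skew-symmetry they are expressed through the Virasoro action alone, so their
images in $V$ are obtained by replacing $w$ with $x$.
These images vanish by the commutator formula in $V$.
Hence the vectors themselves vanish.
\qed
\medskip

We apply the lemma to the Verma module of $\mathfrak{g}$ generated by a vector
$v$ with $L(0)v=\D v$ and $L(k)v=w(k)v=0$ for $k>0$.
We regard $\D$ as an indeterminate.
Choose the Poincar\'e-Birkhoff-Witt basis in which the $L(-j)$ stand on the
left, and let $\la k|$ denote the coefficient of $w(-k)v$.
Then
\begin{equation}\label{eq:bra}
\begin{gathered}
  \la k|L(-j)=0,\qquad \la k|L(0)=(\D+k)\la k|,\\
  \la k|w(n)L(-j)=\big((h-1)j+n\big)\la k|w(n-j)\qquad (j>0).
\end{gathered}
\end{equation}
In particular $\la k|C_{m,n}=0$ if $m+n<0$.
Define polynomials $P_m$ by $C_{m,-m}v=P_m(\D)v$.
They are not all zero, since $P_h(0)$ is a non-zero multiple of $(x|x)$.

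\begin{lem}\label{lem:3.2}
The weight $h$ is an integer and $P_1\neq 0$.
\end{lem}

\pf
Let $m>0$ be minimal with $P_m\neq 0$, and let $\alpha\D^d$ be the leading term
of $P_m$.
For $0\leq i\leq m$ in $h+\Z$ put $M=i+m$ and write
$C_{-i,-m}v=\sum_I\xi_I(\D)L(-I)v$.
By \eqref{eq:cov} the Shapovalov pairing of this vector with each $L(-I)v$ is a
constant multiple of $P_m$.
For $L(-M)v$ the constant is $\kappa=(h-1)M+i$ if $i<m$, and twice this if
$i=m=1/2$.

The pairing of $L(-I)v$ and $L(-I')v$ has degree at most
$\min(\ell(I),\ell(I'))$ in $\D$.
When $\ell(I)=\ell(I')$ this bound is attained exactly for $I=I'$.
Among the $I$ for which $\deg\xi_I+\ell(I)$ is maximal choose one of least
length, and pair with $L(-I)v$.
We see that $\deg\xi_I\leq d-\ell(I)$ for all $I$.
Pairing with $L(-M)v$ then gives
$\xi_{(M)}=\kappa\alpha\D^{d-1}/2M+O(\D^{d-2})$.
Hence by \eqref{eq:bra}
\begin{equation}\label{eq:lead}
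  \la M-n|\,w(n)C_{-i,-m}v
  =\frac{\kappa\big((h-1)M+n\big)}{2M}\,\alpha\D^{d-1}+O(\D^{d-2}).
\end{equation}

Suppose that $h\notin\Z$.
If $m>1/2$ then $C_{-1/2,-1/2}v=0$ by \eqref{eq:cov}.
So in any case $\la m+1|J(-1/2,-1/2,-m)v$ is a non-zero multiple of
\eqref{eq:lead} with $i=1/2$ and $n=-1/2$.
This is not zero as $h\geq 5/2$, contrary to Lemma \ref{lem:3.1}.

Suppose that $h\in\Z$ and $m\geq 2$.
Then $C_{0,-1}v=0$, and by \eqref{eq:lead} the coefficient of $\alpha\D^{d-1}$ in
$\la m+1|J(0,-1,-m)v$ is
\[
  \frac{h-1}{2}\big((h-1)(m+1)+1\big)-\frac{h-1}{2}\big((h-1)m-1\big)
  =\frac{h^2-1}{2}\neq 0 .
\]
This is again a contradiction.
\qed

\subsection{Derivation of the difference equations}

Now $h\geq 4$ is an integer.
Define polynomials in $\D$ by
\begin{align*}
  C_{0,-1}v&=aL(-1)v,\qquad C_{1,-2}v=a'L(-1)v,\\
  C_{0,-2}v&=\big(bL(-2)+uL(-1)^2\big)v,\\
  C_{-1,-2}v&=\big(e_1L(-3)+e_2L(-2)L(-1)+e_3L(-1)^3\big)v .
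\end{align*}
Applying $L(1)$ and $L(2)$ and using \eqref{eq:cov}, we get
\begin{gather}
  2\D a=(h-1)P_1,\qquad 2\D a'=(h-2)P_2+(h+1)P_1,\label{eq:c1}\\
  3b+(4\D+2)u=(h-1)a'+(h+1)a,\label{eq:c2}\\
  (4\D+c/2)b+6\D u=2(h-1)P_2,\label{eq:c3}\\
  4e_1+2\D e_2=hb,\qquad 3e_2+6(\D+1)e_3=hu,\label{eq:c4}\\
  5e_1+(4\D+4+c/2)e_2+(18\D+6)e_3=(2h-1)a'-2ha.\label{eq:c5}
\end{gather}
In the same way one has
\[
  \la k|C_{1,-1}=P_1(\D+k)\la k|,\qquad \la k|C_{1,0}=a(\D+k)\la k|L(1).
\]
By \eqref{eq:bra}, the vanishing of $\la 3|J(0,-1,-2)v$, $\la 1|J(1,0,-2)v$ and
$\la 2|J(1,-1,-2)v$ therefore reads as follows.
A polynomial written without an argument is evaluated at $\D$.
\begin{align}
  &(h-1)\big(3e_1+2(h-3)e_2+(h-2)(h-3)e_3\big)\notag\\
  &\qquad=(2h-3)b+(h-2)(h-3)u-(h-3)a,\label{eq:j3}\\
  &(h+1)a(\D+1)=(2h-1)b+h(h-1)u-(h-1)a',\label{eq:j1}\\
  &P_1(\D+2)-P_1=(3h-2)e_1+(2h-1)(h-2)e_2\notag\\
  &\qquad+h(h-1)(h-2)e_3-(h-2)a'.\label{eq:j2}
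\end{align}

\begin{prop}\label{prop:3.3}
Write $c=6h^2-6h+14+(h+1)\theta$.
Then
\begin{equation}\label{eq:theta}
  \theta^2=4h(7h-10)\qquad\text{and}\qquad (h-4)(h-5)(h-6)\,\theta=0 .
\end{equation}
Consequently $(h,c)$ is as in (2) of Theorem \ref{thm:main}.
\end{prop}

\pf
We introduce the rational functions
\[
  B=\frac{(h-2)b}{\D},\qquad R=\frac{B-2u}{h+1},\qquad
  Y=\frac{(h-1)e_2}{2(\D+1)} .
\]
Eliminating $P_1$, $P_2$ and $a'$ from \eqref{eq:c1}--\eqref{eq:c3} gives
\begin{equation}\label{eq:a}
  a=\Big(\frac{\D}{2(h-2)}-\frac{\theta+6h-6}{16}\Big)B
    -\Big(\D-\frac{3h-10}{8}\Big)R .
\end{equation}
We eliminate $e_1$ and $e_3$ by \eqref{eq:c4}, and $a'$ by \eqref{eq:c2}.
Then \eqref{eq:c5} and \eqref{eq:j3} become
\begin{align*}
  \varphi Y&=\frac{-5h^2+29h-12}{4}\,b-(4h^2-h-1)a\\
   &\qquad+\Big((2h-1)(4\D+2)-\frac{h(h-1)(3\D+1)}{\D+1}\Big)u,\\
  \psi Y&=\frac{3h^2-11h+12}{4}\,b+(h-3)a
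   +(h-2)(h-3)\Big(\frac{h(h-1)}{6(\D+1)}-1\Big)u,
\end{align*}
where $\varphi=3\D^2+(c-7)\D+c+2$ and $\psi=3\D^2+(15-4h)\D+(h-3)(h-6)$.
Substitute \eqref{eq:a}.
The second equation gives
\begin{equation}\label{eq:II}
\begin{split}
  4\psi Y={}&\Big(3(h-1)\D-\frac{(h-3)(\theta+14h-22)}{4}
      +\frac{h(h-1)(h-2)(h-3)}{3(\D+1)}\Big)B\\
  &-(h-3)\Big(4\D-\frac{4h^2-h-18}{2}+\frac{h(h^2-1)(h-2)}{3(\D+1)}\Big)R,
\end{split}
\end{equation}
and the difference of the two equations, multiplied by $4/(h+1)$, gives
\begin{equation}\label{eq:III}
\begin{split}
  &4\big((\theta+6h-8)\D+\theta+5h-2\big)Y\\
  &\quad=\Big((h-1)\theta+6h^2-16h+14-\frac{h(h-1)(h-6)}{3(\D+1)}\Big)B\\
  &\qquad-\Big(8\D+2(h^2-11h+14)-\frac{h(h^2-1)(h-6)}{3(\D+1)}\Big)R .
\end{split}
\end{equation}
Similarly \eqref{eq:j1} and \eqref{eq:j2} become
\begin{gather}
  a(\D+1)-a=T:=2\D R+(h-2)u,\label{eq:T}\\
  2\big((\D+2)a(\D+2)-\D a\big)=S,\label{eq:S}
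\end{gather}
where
\begin{align*}
  S={}&\Big(\frac{h(h-1)(3h-2)}{4}-3(h-2)\Big)b+(h-2)(h+1)a\\
  &+(h-2)\Big(\frac{h^2(h-1)^2}{6(\D+1)}-4\D-2\Big)u\\
  &-\big((3h-2)\D^2-(4h^2-13h+6)\D+(h-2)(h^2-5h+2)\big)Y .
\end{align*}

Since $a\neq 0$ by Lemma \ref{lem:3.2}, $B$ and $R$ are not both zero.
Let $d$ be the larger of their degrees at infinity.
Then $\deg Y\leq d-1$ by \eqref{eq:II}, and so $\deg R\leq d-1$ by
\eqref{eq:III}.
Thus $B\neq 0$, and we may expand at $\D=\infty$:
\[
  \frac{R}{B}=\frac{\rho_1}{\D}+\frac{\rho_2}{\D^2}+\frac{\rho_3}{\D^3}+\cdots,
  \qquad
  \frac{Y}{B}=\frac{Y_0}{\D}+\frac{Y_1}{\D^2}+\frac{Y_2}{\D^3}+\cdots .
\]
The leading terms of \eqref{eq:II} and \eqref{eq:III} give $Y_0=(h-1)/4$ and
$\rho_1=-(h-3)/4$.
With $n=h-2$ we then have
\begin{gather*}
  \frac{a}{B}=\frac{\D}{2n}+a_0+\frac{a_1}{\D}+\cdots,\qquad
  \frac{T}{B}=\frac12+\frac{T_1}{\D}+\frac{T_2}{\D^2}+\cdots,\\
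  \frac{S}{B}=\frac{2(n+1)}{n}\D+S_0+\frac{S_1}{\D}+\cdots .
\end{gather*}

We now compare the two difference equations.
By \eqref{eq:T},
\[
  r(\D):=\frac{a(\D+1)}{a(\D)}
  =1+\frac{n}{\D}+\frac{p_2}{\D^2}+\frac{p_3}{\D^3}+\cdots,
\]
where $T_1=p_2/2n+na_0$ and $T_2=p_3/2n+a_0p_2+na_1$.
By \eqref{eq:S},
\begin{align*}
  S/a&=2\big((\D+2)r(\D)r(\D+1)-\D\big)\\
  &=4(n+1)+\frac{4p_2+2n^2+6n}{\D}
    +\frac{4p_3+4(n+1)p_2+2n^2-2n}{\D^2}+\cdots .
\end{align*}
Eliminating $p_2$ and $p_3$, we obtain
\begin{align}
  S_0&=4T_1+4a_0+n+3,\label{eq:S0}\\
  S_1&=4T_2+4a_1+4(n+1)T_1+(n-1)-2n(n-1)a_0 .\label{eq:S1}
\end{align}
Thus each of $\rho_2$ and $\rho_3$ is determined in two ways.
The individual coefficients are listed in the Appendix.
From \eqref{eq:III} and from \eqref{eq:S0} we get, respectively,
\begin{equation}\label{eq:rho2}
\begin{split}
  96\rho_2&=(h-3)(\theta^2-2\theta-34h^2+46h+12),\\
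  96\rho_2&=(h-3)(-2\theta-6h^2+6h+12).
\end{split}
\end{equation}
Hence $\theta^2=28h^2-40h$.
Using this, \eqref{eq:III} and \eqref{eq:S1} give, respectively,
\begin{equation}\label{eq:rho3}
\begin{split}
  576\rho_3&=(h-3)\big((-2h^3+24h^2-142h+252)\theta+\gamma\big),\\
  576\rho_3&=(h-3)\big((-6h^2+6h+12)\theta+\gamma\big),
\end{split}
\end{equation}
with the same $\gamma=-9h^4+22h^3-33h^2+92h-132$.
Their difference is $-2(h-3)(h-4)(h-5)(h-6)\theta$, which proves
\eqref{eq:theta}.
The first equation of \eqref{eq:theta} shows that $\theta\neq 0$.
So $h=4$, $5$ or $6$, and $\theta=\pm 12\sqrt2$, $\pm 10\sqrt5$ or
$\pm 16\sqrt3$, respectively.
\qed

\section{Degenerate weights}

In this section $x$ is degenerate.
The least positive level of a singular vector of $M(c,h)$ is of the form $rs$
with $h=h_{r,s}$, and
\begin{equation}\label{eq:level}
  2h\geq rs+2 .
\end{equation}
Let $K_{r,s}$ denote the quotient of $M(c,h_{r,s})$ by the submodule generated by
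its singular vector of level $rs$.
By Lemma \ref{lem:2.1}, $x$ generates a quotient of $K_{r,s}$.
Since $h>0$, the parameter $t$ is not a negative real number.
When $t$ is rational we write $t=q/p$ with coprime positive integers $p,q$.

\subsection{Reduction to the Kac table}

Write $Y(x,z)x=\sum_{n\geq 0}x_nz^{n-2h}$ with $x_n\in V^+_n$.
Then $x_0$ is a non-zero multiple of $\vac$, and
\begin{equation}\label{eq:ward}
  L(k)x_n=\big((k-1)h+n-k\big)x_{n-k}\qquad (k>0).
\end{equation}
The vanishing of the singular vector gives the fusion recursion \cite{BDIZ,IK}
\begin{equation}\label{eq:bpz}
  f(n)\,x_n=\sum_{j\geq 1}A_{n,j}\,x_{n-j},\qquad
  f(n)=\prod_{i=0}^{r-1}\prod_{j=0}^{s-1}(n-h_{2i+1,2j+1}).
\end{equation}
Here $A_{n,j}\in U(\vir_-)$ has degree $j$, and its coefficients are Laurent
polynomials in $t$.

\begin{lem}\label{lem:4.1}
Let $t=q/p$.
We can choose $(r,s)$ so that $r<p$ if $p\geq 2$, and $s<q$ if $q\geq 2$.
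If $p,q\geq 2$ then moreover $r/p+s/q\leq 1$.
If $t=1$ then $r=1$ or $s=1$.
\end{lem}

\pf
If $r=p$ then $4pq\,h\equiv -q^2 \bmod p$, so that $p=1$ as $2h\in\Z$.
Likewise $s=q$ forces $q=1$.
If $q=1$ the least level is attained for a pair with $r\leq p$, and similarly if
$p=1$.
This settles these cases.

Let $p,q\geq 2$.
It suffices to show that $h$ is in the Kac table, since the minimality of the
level then means $rs\leq(p-r)(q-s)$.
Suppose that it is not.
Then $\chi\neq 0$ in $V$, so $V^c$ embeds in $V$.
As $h_{r,s}=h_{r-p,s-q}$, minimality allows us to assume that $r<p$.

The equation $h_{r',s'}=N$ means $qr'-ps'=\pm(2pq-p-q)$.
Its positive solutions with $r'<2p-1$ are among $(1,2q-1)$ and $(p+1,3q-1)$.
The latter is not a pair of odd integers.
Hence $f(N)$, as a function of the parameter, has at most a simple zero at $t$.

Decompose the Virasoro module $V^+$ into blocks of the category $\cO$
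\cite{IK}.
The only highest weights less than $N$ in the block of the vacuum are $0$ and
$1$, and $V^+_1=0$.
So this block coincides with $V^c$ in weights less than $N$.
The components $x_n^0$ of the $x_n$ in this block satisfy \eqref{eq:ward} and
\eqref{eq:bpz}.

Now vary the parameter to $t'$, keeping $r$ and $s$ fixed, and identify the
vacuum modules by their monomial bases.
The equations \eqref{eq:ward}, with the same $x_0$, define vectors $x_n(t')$
depending rationally on $t'$.
For $n<N$ they are regular at $t$ with value $x^0_n$.
For irrational $t'$ they are the coefficients of the intertwining operator which
pairs the self-dual module $L(c,h_{r,s})$ with itself.
Thus they satisfy \eqref{eq:bpz} identically in $t'$.
At $t'=t$ the pairing of $x_N(t')$ with $\chi$ is a non-zero multiple of the
eigenvalue of the zero-mode of $\chi$ on $x$, which is not zero.
Since $\chi$ is in the radical of $V^c$, the vector $x_N(t')$ has a pole at $t$.
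But the right hand side of \eqref{eq:bpz} for $n=N$ is regular there.
So $f(N)$ has a simple zero at $t$, and this right hand side is non-zero at $t$.
This contradicts \eqref{eq:bpz} for $x^0_N$.
\qed

\subsection{The multiplication as a morphism}

The $C_1$-cofinite grading-restricted generalized $V^c$-modules form a braided
tensor category $\cO_c$ with unit $V^c$ and twist $\Theta=e^{2\pi iL(0)}$
\cite{CJORY}.
Put $\zeta=e^{\pi it}$ and $[k]=\zeta^{k-1}+\zeta^{k-3}+\cdots+\zeta^{1-k}$.
We call a first index $r'$ {\it admissible} if $[1][2]\cdots[r'-1]\neq 0$, that
is, if $t\notin\Q$, or $p=1$, or $r'\leq p$.
For the second index we replace $t$ with $t^{-1}$.
We will use the following result, proved in \cite{CJORY} for $t\notin\Q$, in
\cite{Mc} for $t=1$, in \cite{MY} when exactly one of $p,q$ is $1$, and in
\cite{MS} for $p,q\geq 2$.

\begin{prop}\label{prop:4.2}
The module $K_{2,1}$ is rigid and self-dual of dimension $-[2]$.
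If $r'+1\geq 3$ is admissible then
$K_{2,1}\bt K_{r',1}\simeq K_{r'-1,1}\oplus K_{r'+1,1}$.
The analogous statements hold for $K_{1,2}$.
If $r'$ and $s'$ are admissible then $K_{r',1}\bt K_{1,s'}\simeq K_{r',s'}$.
\end{prop}

Thus Temperley-Lieb diagrams with loop value $-[2]$ define morphisms of $\cO_c$,
and $K_{r',1}$ is the image of the Jones-Wenzl projector on $r'-1$ strands.
We use the standard calculus of these projectors \cite{KL}.

Put $n=r-1$, $A=K_{r,1}$, $A'=K_{1,s}$ and $X=A\bt A'=K_{r,s}$.
By Lemma \ref{lem:4.1} we have $\dim A=\pm[r]\neq 0$, and likewise
$\dim A'\neq 0$.
So $A\bt A=V^c\oplus Z$, where $Z$ is the kernel of the evaluation $\ev$.
Similarly $A'\bt A'=V^c\oplus Z'$.
Put
\[
  h_j=h_{2j+1,1}=j(j+1)t-j .
\]
Then $h_j\neq 0$ for $1\leq j\leq n$, again by Lemma \ref{lem:4.1}.
The singular vector of $A$ shows, as in \eqref{eq:bpz}, that
$(A\bt A)/\vir_-(A\bt A)$ is a cyclic $\C[L(0)]$-module killed by
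$\prod_{j=0}^n(L(0)-h_j)$.
Hence the lowest weight of any non-zero quotient of $Z$ is one of
$h_1,\dots,h_n$.
If $2n+1$ is admissible then
\begin{equation}\label{eq:AA}
  A\bt A=\bigoplus_{j=0}^nK_{2j+1,1},
\end{equation}
and the braiding acts on the $j$-th summand by $e^{\pi ih_j}$ times its value on
$V^c$.

The algebra $V$ is a union of objects of $\cO_c$ by \cite{Mi2}, so it is a
commutative associative superalgebra in the direct limit completion of $\cO_c$
\cite{CKM,CMY}.
Composing its multiplication with the map $X\to V$ we obtain morphisms
\[
  \mu:X\bt X\longrightarrow V^+,\qquad \mu_4:X^{\bt 4}\longrightarrow V^+ .
\]
The morphism $\mu$ is invariant under the braiding up to the sign $(-1)^{2h}$,
and $\mu\circ\Theta=\mu$.
The double braiding of $A$ with $A'$ is a scalar, since $X$ is a highest weight
module, and this scalar is $\pm 1$.
So we may identify $X^{\bt k}$ with $A^{\bt k}\bt A'^{\bt k}$, and the twist of
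$X\bt X$ is the product $\Theta\bt\Theta'$ of the twists of $A\bt A$ and
$A'\bt A'$.

\begin{lem}\label{lem:4.3}
(1)~The composite of $\mu$ with the coevaluation of $X$ is a non-zero multiple of
the unit $V^c\to V$.
\\
(2)~Suppose that $2r-1$ and $2s-1$ are admissible and that $\mu$ is non-zero on a
summand $K_{2j+1,2j'+1}$ of $X\bt X$ with $h_{2j+1,2j'+1}\neq 0$.
Then $h_{2j+1,2j'+1}$ is an even integer $\geq 2h$.
\end{lem}

\pf
The invariant form gives a morphism from $V$ to the contragredient $(V^c)^*$.
Its composite with $\mu$ is non-zero as $(x|x)\neq 0$.
Now $\Hom(X\bt X,(V^c)^*)\simeq\Hom(X,X^*)$ is one-dimensional.
It is spanned by the composite of the evaluation of $X$ with $V^c\to(V^c)^*$,
which is non-zero on the coevaluation since $\dim X\neq 0$.
This proves (1).
In (2), the weight is an integer $\geq 2h$ by Lemma \ref{lem:2.1}.
The braiding must take the same value on this summand as on $V^c$, so the weight
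is even.
\qed
\medskip

Put $U=\Hom(V^c,A^{\bt 4})$ and $U'=\Hom(V^c,A'^{\bt 4})$.
Define a bilinear form $G$ on $U\times U'$ by
\[
  \mu_4\circ(D\bt D')(\vac)=G(D,D')\vac .
\]
We write $\Theta_{12}$ and $\Theta_{23}$ for the twist applied to the indicated
pair of factors.
By associativity, $\mu_4$ and $G$ are invariant under
$\Theta_{12}\bt\Theta'_{12}$ and $\Theta_{23}\bt\Theta'_{23}$.

\subsection{Irrational parameter}

\begin{prop}\label{prop:4.4}
If $t\notin\Q$ then $(h,c)$ is as in (6) of Theorem \ref{thm:main}.
\end{prop}

\pf
All indices are admissible.
By \eqref{eq:AA} the space $U$ has a basis $E_0,\dots,E_n$ of eigenvectors of
$\Theta_{12}$ and a basis $F_0,\dots,F_n$ of eigenvectors of $\Theta_{23}$, with
the distinct eigenvalues $\zeta^{2j(j+1)}$.
The coefficient of $E_0$ in $F_j$ and that of $F_j$ in $E_0$ are non-zero, being
products of non-zero quantum integers and their inverses.
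Hence $U$ is irreducible under $\Theta_{12}$ and $\Theta_{23}$, and so is $U'$.
As $G(E_0,E'_0)\neq 0$ by Lemma \ref{lem:4.3}, the invariant form $G$ is a
perfect pairing.
Therefore $r=s$, and there is a permutation $\sigma$ fixing $0$ such that
$G(E_j,E'_{\sigma(j)})\neq 0$ for all $j$.
Note that $r\geq 2$ since $h\neq 0$.

It follows that $\mu$ is non-zero on $K_{2j+1,2\sigma(j)+1}$.
So $j(j+1)t+\sigma(j)(\sigma(j)+1)t^{-1}$ is an integer for every $j$.
Two independent relations of this kind would force $t\in\Q$.
Thus $\sigma$ is increasing, hence the identity.
Put $\kappa=(t+t^{-1}-2)/4$, so that $c=1-24\kappa$, $h=(r^2-1)\kappa$ and
$h_{3,3}=8\kappa$.
By Lemma \ref{lem:4.3}, $8\kappa$ is an even integer $\geq 2(r^2-1)\kappa$.
Hence $r=2$ and $4\kappa\in\Z$.
As $2h=6\kappa\in\Z$, we get $2\kappa\in\Z$.
\qed

\subsection{Rational parameter}

\begin{prop}\label{prop:4.5}
If $t\in\Q$ then $r=1$ or $s=1$.
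\end{prop}

\pf
Suppose that $r,s\geq 2$.
We first separate the two twists.
The eigenvalues of $\Theta$ on $A\bt A$ are $p$-th roots of unity, and those of
$\Theta'$ on $A'\bt A'$ are $q$-th roots of unity.
By Lemma \ref{lem:4.1} one of $2r-1$ and $2s-1$ is admissible, say the first.
Then $\Theta^p=\id$, and so $\mu\circ(\id\bt\Theta'^p)=\mu$.
The operator $1+\Theta'+\cdots+\Theta'^{p-1}$ is invertible as $p$ and $q$ are
coprime.
Hence $\mu$ is invariant under $\Theta$ and $\Theta'$ separately.

Let $\mu_A:A\bt A\to V^+$ be the composite of $\mu$ with the coevaluation of
$A'$, and define $\mu_{A'}$ similarly.
If $\mu_A$ is non-zero on $Z$, then Lemma \ref{lem:2.1} gives $h_j\geq 2h$ for
some $j\leq r-1$.
By \eqref{eq:level} we get $r(r-1)t>rs$.
Thus
\begin{equation}\label{eq:ineq}
  \mu_A|_Z\neq 0\ \Longrightarrow\ (r-1)t>s,\qquad
  \mu_{A'}|_{Z'}\neq 0\ \Longrightarrow\ s-1>rt .
\end{equation}

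We claim that if $p\geq 2$ and $\mu_A|_Z=0$, then $r=p-1$ and $q\geq 2$.
Here $p>r\geq 2$, so $\zeta^4\neq 1$.
Compose $\mu_4$ with the coevaluations of $A'$ in the positions $12$ and $34$.
By Lemma \ref{lem:4.3} the result is a non-zero multiple of $\ev\bt\ev$ followed
by the unit of $V$, and it is invariant under $\Theta_{23}$.
Let $F_1\in U$ be the diagram which factors through $K_{3,1}$ in the positions
$23$.
Then $\Theta_{23}F_1=\zeta^4F_1$, while $\ev\bt\ev$ takes on $F_1$ the value
$\pm[r+1][r]/([r-1][2])$.
So $[r+1]=0$, that is, $r=p-1$.
If $q=1$, the unit $V^c\to V$ is injective.
Then $(\ev\bt\ev)\circ\Theta_{23}=\ev\bt\ev$, and rigidity gives $\Theta=\id$ on
$A\bt A$.
This is impossible: by the fusion rules of \cite{MY} the module $A\bt A$ has the
composition factor $L(c,h_{3,1})$, whose twist is $\zeta^4$.
The claim is proved, and it has a mirror image for $A'$.

By Lemma \ref{lem:4.1} we have $t\neq 1$.
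If $p=1$ then $s<q=t$, whereas the claim and \eqref{eq:ineq} give $s-1>rt$.
The case $q=1$ is symmetric.
Let $p,q\geq 2$.
If $r=p-1$ then $s\leq t<q-1$ by Lemma \ref{lem:4.1}, and again we get the absurd
inequality $s-1>rt$.
The case $s=q-1$ is symmetric.
In the remaining case both inequalities in \eqref{eq:ineq} hold, and their
product gives $(r-1)(s-1)>rs$.
\qed
\medskip

By symmetry we may now assume that $s=1$.
Then $X=A$, $n\geq 1$, $p\neq 2$, and $G$ is a linear form on $U$.
The next lemma says that the product of $x$ with itself cannot avoid the lower
half of the channels $1,\dots,n$.

\begin{lem}\label{lem:4.6}
Suppose that $[n+2]\neq 0$ and put $J=\lfloor n/2\rfloor+1$.
Then $2J+1$ is admissible, and for some $1\leq j\leq J$ there is a diagram
$\iota:K_{2j+1,1}\to A\bt A$ with $\mu\circ\iota\neq 0$.
\end{lem}

\pf
We have $p=1$ or $n\leq p-3$, which gives the first assertion.
Suppose that $\mu$ kills all such diagrams.
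Put $m=n-J=\lfloor(n-1)/2\rfloor$.
Let $D\in U$ be the diagram in which $m$ strands join the factors $1,4$, another
$m$ join $2,3$, and $J$ strands join each of the pairs $1,2$ and $3,4$.
Then $2m$ strands leave the pair $12$, and $2J$ strands leave the pair $23$.

We compute $G(D)$ in two ways, multiplying first either the pair $12$ or the pair
$23$.
Decompose the identity on the strands leaving this pair into Jones-Wenzl
projectors.
By our assumption only the empty projector contributes.
Define $\lambda\neq 0$ by $\mu\circ\coev=\lambda(\dim A)\cdot\text{unit}$.
We obtain
\[
  \lambda^2(\ev_{12}\,\ev_{34})(D)=G(D)=\lambda^2(\ev_{23}\,\ev_{14})(D).
\]
Closing all but $k$ strands of the projector on $n$ strands gives
$\pm[n+1]/[k+1]$ times the projector on $k$ strands.
Hence the two evaluations are $\pm[n+1]^2/[m+1]$ and $\pm[n+1]^2/[J+1]$.
Therefore
\[
  0=[J+1]^2-[m+1]^2=[n+2][J-m].
\]
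As $J-m$ is $1$ or $2$ and $p\neq 2$, this is a contradiction.
\qed

\begin{prop}\label{prop:4.7}
If $t\in\Q$ then $(h,c)$ is as in (3), (4) or (5) of Theorem \ref{thm:main}.
\end{prop}

\pf
If $[n+2]=0$ then $r=p-1$ and $h=h_{p-1,1}=(p-2)(q-2)/4$, which is case (3).
Otherwise take $j\leq J$ as in Lemma \ref{lem:4.6}.
Then $h_j\geq 2h$ by Lemma \ref{lem:2.1}.
Since $h_j$ is a convex function of $j$ vanishing at $0$, we also have
$h_J\geq 2h$.
The equation $h=h_{r,1}$ gives $t=(4h+2n)/(n(n+2))$, so that
\[
  h_J=\begin{cases}
   \dfrac{(n+1)(n+3)}{n(n+2)}\,h+\dfrac{n+1}{2(n+2)} & \text{if $n$ is odd},\\[3mm]
   \Big(1+\dfrac4n\Big)h+1 & \text{if $n$ is even}.
  \end{cases}
\]
If $n\geq 3$ is odd then $h_J<8h/5+1/2<2h$.
If $n\geq 6$ is even then $h\geq 9/2$ by \eqref{eq:level}, and
$h_J\leq 5h/3+1<2h$.
Hence $n=1$, $2$ or $4$.
Recall that $p=1$ or $p\geq n+3$.
For $n=4$ we have $t=(2h+4)/12$, so that $p=1$ or $p=12$.
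Thus in all three cases $2n+1$ is admissible, and $h_j$ is an even integer by
Lemma \ref{lem:4.3}.

If $n=1$ then $h_1=(8h+1)/3$, which is not an even integer.
If $n=2$ then $h_1=h$, so $j=2$ and $h_2=3h+1$ is even.
Hence $t=(h+1)/2$ is an integer, which is case (5).
If $n=4$ then $h_1<h_2=h$, so $j=3$ and $h_3=2h+1$ is even.
Hence $2h+4$ is odd, $p=12$ and $q=2h+4$, which is case (4).
\qed
\medskip

Theorem \ref{thm:main} now follows from Lemmas \ref{lem:2.1} and \ref{lem:3.2}
and Propositions \ref{prop:3.3}, \ref{prop:4.4} and \ref{prop:4.7}.

\section{Applications}

\subsection{$\mathcal{W}(2,h)$-algebras}

\begin{cor}\label{cor:5.1}
Let $V$ be a simple SVOA strongly generated by $\w$ and a primary vector $x$ of
weight $h>0$.
Suppose either that $h$ is not an even integer, or that the self-coupling
$(x|x_{(h-1)}x)$ vanishes.
Then the conclusion of Theorem \ref{thm:main} holds.
In particular, if $h>6$, or if $h\geq 5/2$ is not an integer, then $c$ is a
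rational number less than $1$.
\end{cor}

\pf
In weights less than $2h$ the algebra $V$ is the orthogonal sum of $\la\w\ra$ and
$U(\vir_-)x$.
So it suffices to show that $x_{(n)}x$ is orthogonal to the descendants of $x$.
This is clear if $h\notin\Z$.
If $h\in\Z$, every such pairing is a multiple of $(x|x_{(h-1)}x)$.
For odd $h$, skew-symmetry gives $x_{(h-1)}x\in L(-1)V$, and this number
vanishes.
\qed
\medskip

For small $h$ the theorem gives the following central charges, in agreement with
the computations of \cite{BFKNRV,KW}.
\[
\begin{array}{c|l}
  h & c\\ \hline
  5/2 & -13/14\\
  7/2 & 21/22,\ -19/6,\ -161/8\\
  4 & 86\pm 60\sqrt2\\
  9/2 & 25/26,\ -7/20,\ -125/22,\ -279/10,\ -35\\
  5 & 134\pm 60\sqrt5,\ 6/7,\ -7,\ -350/11\\
  11/2 & -217/26\\
  6 & 194\pm 112\sqrt3,\ -516/13,\ -47\\
  13/2 & 9/34,\ -111/10,\ -611/14\\
  7 & -25/2
\end{array}
\]

\subsection{Square roots of idempotents}

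Let $V_2\oplus V_h$ be the extended Griess algebra of an SVOA in the sense of
\cite{Y}.
Its product on $V_h$ is $xy=x_{(2h-3)}y$.

\begin{cor}\label{cor:5.2}
Let $a\in V_2$ be an idempotent and $x\in V_h$ a square root of $a$ with
$(x|x)\neq 0$.
Suppose that $2a$ is the conformal vector of $\la x\ra$ and that
$x_{(n)}x\in\la a\ra$ for $n\geq 0$.
Then $(h,c)$ with $c=8(a|a)$ is one of the pairs in Theorem \ref{thm:main}, and
it determines the simple quotient of $\la x\ra$.

If moreover $\la x\ra$ is unitary and $h\geq 5/2$ is not an integer, then either
$c=c_{m,m+1}$ and $h=(m-1)(m-2)/4$ for some $m$, or $(h,c)$ is $(7/2,\,21/22)$ or
$(9/2,\,25/26)$.
\end{cor}

\pf
Since $x$ lies in the top level of the odd part, it is primary for $2a$.
The operator products of $2a$ and $x$ close, so these vectors strongly generate
$\la x\ra$.
The quotient by the radical of the invariant form satisfies Condition
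\ref{cond:1}, and the first assertion follows.
For the second, only (3), (4) and (6) can occur.
As $c<1$, unitarity forces $c=c_{m,m+1}$ for some $m\geq 3$ \cite{IK}.
This excludes (6), and leaves $|p-q|=1$ in (3) and $q=11,13$ in (4).
\qed

\begin{rem}
For $h=5/2$ we recover the result of Zamolodchikov quoted in \cite{Y}.
In the unitary case the corollary shows that, for every non-integral top weight
$h\geq 5/2$, a square root of this kind lies over a Virasoro vector of the
discrete series.
It therefore comes with a Miyamoto automorphism \cite{Mi1}, as the square roots
in the Baby-monster SVOA do.
\end{rem}

\begin{rem}
For even $h$ with non-zero self-coupling, the Jacobi identity contains terms
quadratic in $x$.
These may vanish in the simple quotient without vanishing identically, even when
$x$ is not degenerate.
Lemma \ref{lem:3.1} is then not available, and this part of the classification
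remains open.
\end{rem}

\section{Appendix}

We record the coefficients used in the proof of Proposition \ref{prop:3.3}.
Put $n=h-2$, $k=h-3$, $g=h^2-11h+14$ and $\varepsilon=h(h-1)(h-6)/3$.
The first three orders of \eqref{eq:II} are $12Y_0=3(h-1)$ and
\begin{align*}
  12Y_1+4(15-4h)Y_0&=-k(\theta+14h-22)/4-4k\rho_1,\\
  12Y_2+4(15-4h)Y_1+4k(h-6)Y_0&=knh(h-1)/3-4k\rho_2\\
  &\qquad+k(4h^2-h-18)\rho_1/2 .
\end{align*}
Those of \eqref{eq:III} are
\begin{align*}
  4(\theta+6h-8)Y_0&=(h-1)\theta+6h^2-16h+14-8\rho_1,\\
  4(\theta+6h-8)Y_1+4(\theta+5h-2)Y_0&=-\varepsilon-8\rho_2-2g\rho_1,\\
  4(\theta+6h-8)Y_2+4(\theta+5h-2)Y_1
    &=\varepsilon-8\rho_3-2g\rho_2+(h+1)\varepsilon\rho_1 .
\end{align*}
From \eqref{eq:a} and the definitions of $T$ and $S$ we have
\begin{align*}
  a_0&=-(\theta+2h+6)/16,\qquad a_1=-\rho_2-k(3h-10)/32,\\
  T_1&=2\rho_2-n(h+1)\rho_1/2,\qquad T_2=2\rho_3-n(h+1)\rho_2/2,\\
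  S_0&=-(3h-2)Y_1+(4h^2-13h+6)Y_0-n+n(h+1)(2\rho_1+a_0),\\
  S_1&=-(3h-2)Y_2+(4h^2-13h+6)Y_1-n(h^2-5h+2)Y_0\\
     &\qquad+nh^2(h-1)^2/12+n(h+1)(2\rho_2+\rho_1+a_1).
\end{align*}
Solving in turn, we find
\[
  Y_0=\frac{h-1}{4},\qquad \rho_1=-\frac{k}{4},\qquad
  Y_1=-\frac{k\theta}{48}+\frac{(h-1)(h-5)}{8}.
\]
The second order of \eqref{eq:III} gives the first line of \eqref{eq:rho2}.
Equation \eqref{eq:S0} reduces to $T_1=-k\theta/24$, which is the second line.
With the latter value of $\rho_2$ we get
\[
  288Y_2=-6k(h-4)\theta+2h^4+9h^3-134h^2+345h-90 .
\]
The third order of \eqref{eq:III}, with $\theta^2=28h^2-40h$, gives the first
line of \eqref{eq:rho3}, and \eqref{eq:S1} gives the second.

\end{document}
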